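\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\partial}
\renewcommand{\L}{\mathcal L}
\renewcommand{\P}{\mathcal P}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathcal N}
\newcommand{\sR}{\mathsf R}
\newcommand{\sK}{\mathsf K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Obs}{Obs}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp sidewise observability]{Sharp Sidewise Observability of Boundary Sources for the Wave Equation}
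\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of a Dirichlet source for the wave equation from the normal derivative of the solution on a disjoint part of the boundary. Dehman and Zuazua proved an observability inequality in $H^1$ when the source lies on a strictly concave part of the boundary, a geometric control condition holds, and the source satisfies one of three pseudo-differential constraints.

We prove an inequality valid for all sources on a boundary that is only weakly concave. Up to its evanescent part, the source is observed in $H^{\frac34+\frac1{8k-4}}$, where $k$ is the maximal order of tangency of the rays. This exponent is optimal. In the strictly concave case we identify the observed norm, up to the evanescent part.

We also give a necessary and sufficient condition for a class of sources to be observable in $H^1$, and we show that the geometric condition is necessary, apart from limiting cases, for observability with any finite loss.
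\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General setting}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected open set with smooth boundary $Y=\d\Omega$. Let $A$ be a smooth, symmetric, positive definite matrix on a neighborhood of $\overline\Omega$. We write
$$\L=\R\times\Omega,\qquad P=\d_t^2-\dive(A\nabla).$$
As is usual with the Melrose--Sj\"ostrand flow, we assume throughout that the geodesics of the metric $A^{-1}$ have no contact of infinite order with $Y$.

Fix $M,T>0$ and non-empty open sets $O,O'\subset Y$ with disjoint closures. Put
$$\Gamma_M=(0,M)\times O,\qquad \Gamma'=\R\times O',\qquad \Gamma'_{M+T}=(0,M+T)\times O'.$$
A \emph{source} is a function $g\in H^1(\d\L)$ supported in $\overline\Gamma_M$. It generates the solution of
\begin{equation}\label{wave}
Pu=0\ \text{ in }\L,\qquad u=g\ \text{ on }\d\L,\qquad u=0\ \text{ for }t<0,
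\end{equation}
and we measure
$$\Obs(g)=\|\d_nu\|_{L^2(\Gamma'_{M+T})}.$$
We write $\|g\|_s$ for the norm of $H^s(\d\L)$.

The following facts from \cite{LLT} hold on bounded time intervals. The map $g\mapsto(u,\d_nu)$ is continuous from $H^1$ to $H^1\times L^2$, and from $L^2$ to $L^2\times\mathcal D'$. For the homogeneous Dirichlet problem with zero initial data, the energy and the $L^2$ norm of the normal derivative are bounded by the $L^1_tL^2$ norm of the right-hand side.

\subsection{Geometry of the domain $\Omega$}\label{geom}
Near $Y$ we use geodesic coordinates $(x,y)\in[0,x_0]\times Y$, where $x$ is the distance to $Y$. Let $G_x$ be the dual metric on the level set $\{x\}\times Y$. On $T^*Y$ define
$$r_0=1-G_0(\xi,\xi),\qquad \kappa=-\d_xG_x(\xi,\xi)\big|_{x=0},$$
and let $H$ be the Hamiltonian field of $r_0$. The function $\kappa$ is twice the second fundamental form. Strict concavity means that $\kappa>0$ for $\xi\ne0$.

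A point $z\in\{r_0=0\}$ defines a geodesic tangent to $Y$. Its order of contact is the least $j\ge2$ such that $H^{j-2}\kappa(z)\neq0$; see \cite[Section 24.3]{Ho}. This order is upper semicontinuous in $z$. We denote by $k$ its maximum over the points above $\overline O$, and we set
\begin{equation}\label{sk}
s_k=\frac34+\frac1{8k-4}=1-\frac{k-1}{4k-2}.
\end{equation}
Thus $s_2=5/6$, $s_4=11/14$, and $s_k$ decreases to $3/4$.

\smallskip
\textbf{Assumption A1$'$.} \emph{$\kappa\ge0$ above a neighborhood of $\overline O$.}

\subsection{Motivation}
Dehman and Zuazua \cite{DZ} proved the inequality
\begin{equation}\label{H1}
\|g\|_1\le C\Obs(g)
\end{equation}
under three hypotheses. The first, A1, is strict concavity near $\overline O$. The second, A2, is a sidewise geometric control condition. The third, A3, restricts the source: either $g$ is annihilated by an operator whose characteristic set is hyperbolic (A3.a), or it is annihilated by an elliptic operator in $y$ (A3.b), or $\d_nu+\d_tu$ has additional regularity (A3.c).

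They also showed that some restriction is needed. Sources concentrating in the elliptic region, or approaching the glancing set from that region, violate \eqref{H1} with any finite loss of derivatives. This obstruction is absent in one dimension \cite{SZ}. We know of no later improvement of their theorem. The related work \cite{DEZ} concerns the observation of initial data.

Three questions remain. Which classes of sources satisfy \eqref{H1}? What is observed of an arbitrary source, in particular near the glancing set? What happens when the curvature vanishes? These are the questions addressed here.

The exponents $5/6$ and $3/4$ are known from the trace theory of the Neumann problem, for strictly concave and flat boundaries respectively \cite{T2,LT}. For $k=2$, our upper bound \eqref{upper} is essentially dual to trace estimates of \cite{T2}; see also \cite{MT} and the localized energy estimates of \cite{Bl}. Geometric optics at grazing points of higher order is studied in \cite{WW}. Our main task is a \emph{lower} bound on the radiated wave. For this we must estimate the trace of a solution that satisfies no homogeneous boundary condition, using only the fact that this trace is not evanescent.

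The proof uses no parametrix. Its main multiplier is a bounded function of the generator of dilations in $x$, an idea that we take from Soffer \cite{So}. The resulting boundary term is absorbed through Rellich identities and a decomposition of phase space by iterated Poisson brackets, in the manner of the theory of subelliptic operators \cite[Chapter 27]{Ho}. The propagation and compactness arguments follow \cite{BLR,DZ,DEZ}.

\subsection{Extensions and open problems}
We do not treat contacts of infinite order, such as flat faces. There one expects the exponent $3/4$. When $k>2$, the evanescent remainder in Theorem \ref{main} is measured in $H^{5/6}$, and we do not know whether $H^{s_k}$ suffices. Finally, that theorem needs concavity slightly beyond $\overline O$, so it does not cover an inflection at the edge of $O$.

\subsection{Structure of the paper}
Section \ref{s2} states the results, and Section \ref{s3} collects the classical tools. Section \ref{s4} contains a propagation lemma and estimates for differential equations in the normal variable. The positive results are proved in Section \ref{s5} and the negative ones in Section \ref{s6}.

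\section{Statement of the results}\label{s2}

\subsection{Sidewise observability}
A \emph{ray} is a generalized bicharacteristic of $P$, parametrized by time. A boundary point of a ray is \emph{nondiffractive} if it is hyperbolic, or if it is glancing and the free bicharacteristic through it leaves $\overline\L$ for arbitrarily small times.

\smallskip
\textbf{Assumption A2$'$.} \emph{If a ray $\gamma$ lies above $\overline\Gamma_M$ at a time $t_0$, there is $t_1>t_0$ such that $\gamma(t_1)$ is a nondiffractive point above $\Gamma'_{M+T}$ and $\gamma(t)$ is not above $\overline\Gamma_M$ for $t_0<t\le t_1$.}

\begin{rema}
\begin{enumerate}
\item Assumptions A1 and A2 of \cite{DZ} imply A1$'$ with $k=2$, and A2$'$ for every $T$ larger than their time $T_0$. Assumption A2$'$ is weaker than A2. It accepts all nondiffractive points, it concerns only rays issued from $\overline O$, and it allows returns to $\overline O$ after time $M$.
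\item A2$'$ forces $\kappa\ge0$ above $\overline O$, since a ray glides along the boundary where $\kappa<0$. So A1$'$ adds a condition only near the edge of $O$, and none if $O$ is a union of components of $Y$.
\item Let $A=I$, let $k$ be even, and let $\Omega\subset\R^2$ be the disc of radius $3$ with the set $\{x_1^k+x_2^2\le1\}$ removed. Take for $O$ the inner boundary and for $O'$ the outer one. Both assumptions hold for $T\ge5$, and the maximal order is $k$.
\end{enumerate}
\end{rema}

Write the Lebesgue measure near $Y$ as $J(x,y)\,dx\,d\sigma(y)$ with $J(0,\cdot)=1$, and put $\Delta_x=\dive_\sigma(G_x\nabla_y)$. When $A=I$, $\Delta_0$ is the Laplace--Beltrami operator of $Y$. Let $(e_j)$ be an orthonormal basis of $L^2(Y,d\sigma)$ with $-\Delta_0e_j=\lambda_j^2e_j$, $\lambda_j\ge0$. Let $\hat g_j(\tau)$ be the Fourier transform in time of $\la g,e_j\ra$. We define
$$[g]^2=\sum_j\int_\R|\tau|\,(\tau^2-\lambda_j^2)_+^{1/2}\,|\hat g_j(\tau)|^2\,d\tau .$$
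This seminorm is comparable to the $H^1$ norm in any closed cone of the hyperbolic region, and it degenerates at the glancing set.

Fix $0<\beta<1/(2k-1)$. The \emph{evanescent part} $\Pi g$ of $g$ is its orthogonal projection on the frequencies
$$\lambda_j>|\tau|+|\tau|^\beta .$$
These frequencies all lie in the elliptic region.

\begin{theorem}\label{main}
Under A1$\,'$ and A2$\,'$ there is $C>0$ such that every source satisfies
\begin{equation}\label{lower}
\|g\|_{s_k}+[g]\le C\big(\Obs(g)+\|\Pi g\|_{5/6}\big).
\end{equation}
Under A1$\,'$ alone,
\begin{equation}\label{upper}
\Obs(g)\le C\big([g]+\|g\|_{5/6}\big).
\end{equation}
In particular, if $k=2$ and both assumptions hold, the norms $\Obs(g)+\|\Pi g\|_{5/6}$ and $[g]+\|g\|_{5/6}$ are equivalent.
\end{theorem}

The next result replaces A3 by the exact condition. Its first part assumes no concavity.

\begin{theorem}\label{classes}
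Let $X$ be any set of sources, and consider the condition
\begin{equation}\label{hyp}
\|g\|_1\le C\big([g]+\|g\|_0\big)\qquad\text{for some $C$ and all }g\in X.
\end{equation}
\begin{enumerate}
\item Under A2$\,'$, condition \eqref{hyp} implies that \eqref{H1} holds on $X$.
\item Under A1$\,'$, the validity of \eqref{H1} on $X$ implies \eqref{hyp}.
\end{enumerate}
\end{theorem}

Purely glancing sources can also be observed, with a finite loss.

\begin{corollary}\label{glancing}
Assume A2$\,'$, and let $O$ be a union of components of $Y$. Fix $0\ne\chi\in C_0^\infty(0,M)$. The sources $g=\chi(t)\tilde g$, where $\d_t^2\tilde g=\Delta_0\tilde g$ on $\R\times O$, satisfy $\|g\|_{s_k}\le C\Obs(g)$. If $k=2$, then $\Obs(g)$ is equivalent to $\|g\|_{5/6}$ on this class.
\end{corollary}

\begin{rema}
\begin{enumerate}
\item By Theorem \ref{classes}(2), every class covered by the theorem of \cite{DZ} satisfies \eqref{hyp}. For A3.a and A3.b this also follows directly from elliptic regularity.
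\item Sources that solve a wave equation on the boundary are discussed in \cite{DZ}. There \eqref{H1} is obtained when their speed exceeds that of the interior waves, and it is pointed out that it fails otherwise. Corollary \ref{glancing} treats the case of equal speeds.
\item The norm of $\Pi g$ in \eqref{lower} cannot be replaced by $\|\Pi g\|_s$ with $s<s_k$. Otherwise interpolation and Lemma \ref{UC} would remove this term, contradicting the examples of \cite{DZ}. So for $k=2$ the exponent of the remainder is optimal.
\end{enumerate}
\end{rema}

\subsection{On the lack of sidewise observability}
The next two results use neither A1$'$ nor A2$'$. The first shows that the exponent $s_k$ is optimal in every configuration where the order $k$ is attained above $O$.

\begin{theorem}\label{optimal}
Assume that some point above $O$ has order of contact $k$. For every $s>s_k$ and every $N$ there are sources $g_m\in C_0^\infty(\Gamma_M)$ such that
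$$\|g_m\|_s=1,\qquad \Obs(g_m)+\|\Pi g_m\|_N\longrightarrow0 .$$
\end{theorem}

The second shows that A2$'$ is necessary, apart from limiting cases involving tangencies or the edges of $\Gamma_M$ and $\Gamma'_{M+T}$.

\begin{theorem}\label{necessary}
Let $\gamma$ be a ray such that $\gamma(t_0)$ is a hyperbolic point above $\Gamma_M$. Assume one of the following:
\begin{enumerate}
\item $\gamma$ does not meet $\overline{\Gamma'}$ for $t_0\le t\le M+T$;
\item $\gamma(t_1)$ is a hyperbolic point above $\Gamma_M$ for some $t_1>t_0$, and $\gamma$ does not meet $\overline{\Gamma'}$ for $t_0\le t\le t_1$.
\end{enumerate}
Then there are no $C,N$ such that $\|g\|_{-N}\le C(\Obs(g)+\|\Pi g\|_N)$ for all $g\in C_0^\infty(\Gamma_M)$.
\end{theorem}

\section{Some Geometric Facts and Operators}\label{s3}

\subsection{Geometry}\label{collar}
In the coordinates of Section \ref{geom},
\begin{equation}\label{conj}
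J^{1/2}PJ^{-1/2}=\d_t^2-\d_x^2-\Delta_x+V
\end{equation}
with a smooth potential $V$. A Fourier transform in time, with $h=1/|\tau|$, leads to
$$\P=h^2\d_x^2+R(x),\qquad R(x)=1+h^2\Delta_x,\qquad R_0=R(0).$$
At this frequency, $\Pi$ becomes a spectral projection $\Pi_h$ of $R_0$. For $h\le1$ we have $R_0\ge-3h^{1-\beta}$ on the kernel of $\Pi_h$.

Under A1$'$, take $\zeta\in C^\infty(Y;[0,1])$ equal to $1$ on a neighborhood $U$ of $\overline O$. We choose it supported where $\kappa\ge0$ and the order of contact is at most $k$. Replace $G_x$ by $\zeta G_x+(1-\zeta)(1-x)G_0$. This changes neither $R_0$ nor the operator above $U$, and it turns $\kappa$ into $\zeta\kappa+(1-\zeta)G_0$. For functions supported above $U$ we may therefore assume that
\begin{equation}\label{global}
\kappa\ge0\ \text{ on }T^*Y,\qquad \sum_{j=0}^{k-2}|H^j\kappa|>0\ \text{ on }\{r_0=0\}.
\end{equation}

From now on $|\cdot|$ and $\la\cdot,\cdot\ra$ refer to $L^2(Y)$, or to an abstract Hilbert space. The symbol $\|\cdot\|$ denotes an operator norm or the $L^2$ norm in $x$ of a vector-valued function. Primes denote derivatives in $x$, and $\la r\ra=(1+r^2)^{1/2}$.

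\subsection{Generalized bicharacteristic rays}
Let $u$ be an extendible distribution with $Pu=0$ in $\L$. We use three classical theorems.
\begin{enumerate}
\item[(P1)] \cite{MS}, \cite[Section 3]{BLR}. Let $\mathcal W\subset\overline\L$ be relatively open, with $u=0$ on $\mathcal W\cap\d\L$. Above $\mathcal W$, $u$ is microlocally smooth at every point that lies on no ray. Microlocal $H^1$ regularity, and microlocal smoothness, propagate along a ray as long as it stays above $\mathcal W$.
\item[(P2)] \cite[Theorem 2.2]{BLR}. If $u|_{\d\L}\in H^1$ and $\d_nu\in L^2$ microlocally at a nondiffractive point, then $u\in H^1$ microlocally at that point.
\item[(P3)] \cite{T1}, \cite[Chapter 3]{KKL}. Let $u$ be smooth in $\L$ and up to $\Gamma'$. If $u=\d_nu=0$ on $(-a,a)\times O'$, then $u=0$ where $|t|+\dist(\cdot,O')<a$. The distance is that of $A^{-1}$ in $\overline\Omega$.
\end{enumerate}

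\subsection{Pseudo-differential operators}\label{pdo}
For $0\le\alpha<1/2$, let $S_\alpha$ be the class of real symbols on $T^*Y$ that are constant outside a fixed compact set and whose derivatives of order $j$ are $O(h^{-\alpha j})$. We fix a linear semiclassical quantization, with self-adjoint values, such that $\Op(1)=I$. For $a,b\in S_\alpha$, the standard calculus \cite[Chapters 4 and 14]{Zw} gives:
\begin{itemize}
\item $\|\Op(a)\|\le\sup|a|+o(1)$, and $\Op(a)\ge-o(1)$ if $a\ge0$.
\item $\Op(a)\Op(b)=\Op(ab)+O(h^{1-2\alpha})$. The error is $O(h^{1-\alpha})$ if one symbol is in $S_0$. The product is smoothing and $O(h^\infty)$ if the supports are disjoint.
\item $\frac ih[R_0,\Op(a)]=\Op(Ha)+O(h^{1-2\alpha})$. Hence, for $|s|\le1$,
\begin{equation}\label{egorov}
e^{isR_0/h}\Op(a)e^{-isR_0/h}=\Op(a\circ e^{sH})+o(1).
\end{equation}
\item $\phi(R_0)=\Op(\phi(r_0))+O(h)$ is a compactly microlocalized pseudo-differential operator if $\phi\in C_0^\infty(\R)$.
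\end{itemize}
We also use the following bound, where $\sR$ is self-adjoint and $\varphi$ is a smooth symbol of order less than $1$ on $\R$:
\begin{equation}\label{lip}
\|[\varphi(\sR),Q]\|\le C\|\widehat{\varphi'}\|_{L^1}\|[\sR,Q]\|.
\end{equation}
It follows from Fourier inversion and $\|[e^{is\sR},Q]\|\le|s|\,\|[\sR,Q]\|$.

\section{Preliminary results}\label{s4}

\subsection{A geometric lemma}

\begin{lemma}\label{away}
Assume A2$\,'$. Let $\chi\in C_0^\infty(\R\times[0,x_0)\times Y)$ be equal to $1$ near $\overline\Gamma_M$, and let $v=\chi J^{1/2}u$. Then $F=(\d_t^2-\d_x^2-\Delta_x)v$ satisfies
$$\|F\|_{L^2}\le C_\chi\big(\Obs(g)+\|g\|_0\big).$$
\end{lemma}

\begin{proof}
Let $Z$ be the space of $g\in L^2$, supported in $\overline\Gamma_M$, for which $\d_nu\in L^2(\Gamma'_{M+T})$. It is complete for the norm $\Obs(g)+\|g\|_0$. We claim that $u\in H^1_{\rm loc}(\overline\L\setminus\overline\Gamma_M)$ for $g\in Z$.

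By (P1) it suffices to consider a point $\gamma(t)$ of a ray that is not above $\overline\Gamma_M$. Let $(t_0,t_2)$ be the largest interval containing $t$ on which $\gamma$ avoids $\overline\Gamma_M$. If $t_0=-\infty$, the ray comes from the region where $u=0$. Otherwise A2$'$ gives $t_1\in(t_0,t_2)$ such that (P2) applies at $\gamma(t_1)$. In both cases (P1) shows that $u\in H^1$ at $\gamma(t)$. This proves the claim.

By the closed graph theorem, $g\mapsto[P,\chi]u$ is bounded from $Z$ to $L^2$. The lemma now follows from \eqref{conj}.
\end{proof}

\subsection{First computations}
For an integer $\rho\ge3$ and a function $u$ on $\R_+$, define the average
$$\bar u(x)=\mathcal A_\rho u(x)=\rho\int_1^\infty t^{-\rho-1}u(tx)\,dt .$$
It commutes with dilations, and
\begin{equation}\label{average}
\bar u(0)=u(0),\qquad u=\bar u-\frac x\rho\,\bar u'.
\end{equation}
The next lemma is a virial identity whose multiplier is bounded on $L^2$. Note that the constant does not depend on $W(0)$ or on the size of $W'(0)$.

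\begin{lemma}\label{virial}
Let $W(x)$, $0\le x\le x_1$, be a $C^1$ family of self-adjoint operators on a finite-dimensional Hilbert space. Assume that $W'(0)\ge0$ and $\|W'(x)-W'(0)\|\le C_1x$. If $u\in H^2(\R_+)$ vanishes for $x\ge x_1$ and $u''+Wu=F$, then
$$\|\bar u'\|^2\le2|\la u'(0),u(0)\ra|+C(\rho,C_1)\big(\|u\|^2+\|F\|^2\big).$$
\end{lemma}

\begin{proof}
By density we may take $u$ smooth. Put $\phi(x)=\rho\log x+x^2/2$ and
$$S(x,s)=e^{-|\phi(x)-\phi(s)|}=\int_\R\frac{e^{i\nu(\phi(x)-\phi(s))}}{\pi(1+\nu^2)}\,d\nu,
\qquad
\mathcal Tu(x)=\mathrm{p.v.}\!\int_0^\infty\frac{S(x,s)}{s-x}\,u(s)\,ds .$$
The kernel $S$ is positive definite. The operator $\mathcal T$ is an average of unitary conjugates of a Hilbert transform, so $\|\mathcal T\|\le\pi$.

All double integrals below are over $0<x<s$. There $S=S_0e^{-(s^2-x^2)/2}$, with $S_0=(x/s)^\rho$. On this region the kernel $sS$ defines a bounded operator on $L^2$, because both of its Schur integrals are at most $1$. So does the kernel $sx^{-2}S_0$, by Hardy's inequality.

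\emph{The potential term.} Since $W$ is self-adjoint,
$$\Re\int\la Wu,\mathcal Tu\ra=-\iint S\,\Re\Big\la\frac{W(s)-W(x)}{s-x}u(x),u(s)\Big\ra\le C_1\|u\|^2 .$$
Indeed, the difference quotient is $W'(0)$ plus an operator of norm at most $C_1s$, and the contribution of $W'(0)$ is nonpositive. Hence $I=\Re\int\la u'',\mathcal Tu\ra$ satisfies
\begin{equation}\label{Ibound}
-I\le\pi\|F\|\|u\|+C_1\|u\|^2 .
\end{equation}

\emph{The kinetic term.} Let $\omega(x,s)=(\d_x-\d_s)\Re\la u(x),u(s)\ra$, which vanishes on the diagonal. We have
$$I=\iint\frac S{s-x}\,(\d_x+\d_s)\omega=\iint\Big(1-\frac\rho{xs}\Big)S\,\omega ,$$
where the integration by parts uses $S(0,s)=0$. Write $I=I_0+\iint K\omega$, with
$$I_0=-\rho\iint\frac{S_0}{xs}\,\omega,\qquad K=S+\frac\rho{xs}(S_0-S).$$
The function $K$ equals $1$ on the diagonal and $0$ at $x=0$. Since $0\le S_0-S\le s^2S_0/2$, differentiation gives $|(\d_s-\d_x)K|\le C_\rho(sS+sx^{-2}S_0)$. Therefore
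$$\iint K\omega=2\|u\|^2+\iint(\d_s-\d_x)K\ \Re\la u(x),u(s)\ra=O_\rho(\|u\|^2).$$

To compute $I_0$, let $j(t)=\int_0^\infty\omega(x,tx)\,dx/x$. Then $j(1)=0$, and an integration by parts in $x$ gives
$$\frac{dj}{dt}=\Big(1+\frac1t\Big)\Re\int\la u'(x),u'(tx)\ra\,dx+\frac1t\Re\la u'(0),u(0)\ra .$$
Moreover $-I_0=\rho\int_1^\infty t^{-\rho-1}j\,dt=\int_1^\infty t^{-\rho}\frac{dj}{dt}\,dt$. For $\mu\in\{\rho,\rho+1\}$, differentiating \eqref{average} yields
$$\mu\int_1^\infty t^{-\mu}\Re\int\la u'(x),u'(tx)\ra\,dx\,dt=\Re\int\la u',(\mathcal A_\mu u)'\ra=\Big(1-\frac1{2\mu}\Big)\|(\mathcal A_\mu u)'\|^2 .$$
Thus $-\rho I_0\ge\frac12\|\bar u'\|^2-|\la u'(0),u(0)\ra|$. We conclude with \eqref{Ibound}.
\end{proof}

\subsection{Estimates in a layer}
In this subsection, norms without an index are taken on $(0,1)$. For $w\in H^2(\R_+)$ with values in a Hilbert space and for $0<L\le1$,
\begin{equation}\label{interp}
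\|w\|\le C\big(|w(0)|+\|\bar w'\|\big),\qquad
\|w'\|_{(0,L)}\le C\Big(\|\bar w'\|_{(0,L)}+\frac L\rho\|w''\|_{(0,L)}\Big),
\end{equation}
with an absolute constant $C$. The first bound follows from \eqref{average}, and it holds on $(0,2)$ as well. For the second, cut $(0,L)$ into $\rho$ intervals of length $l=L/\rho$. On each of them we have $\|w'\|\le C(l^{-1}\inf_c\|w-c\|+l\|w''\|)$, while \eqref{average} and Poincar\'e's inequality give $\inf_c\|w-c\|\le Cl\|\bar w'\|$.

\begin{lemma}\label{scalar}
Let $w\in H^2(\R_+)$ be scalar, with $w''+rw=G$ on $(0,1)$ and $r\in\R$. There are absolute constants $C,C_0$ such that:
\begin{enumerate}
\item if $r\le1$, then $|w'(0)|\le C\big(\la r\ra^{1/2}|w(0)|+\|w\|+\|G\|\big)$;
\item if $a\ge1$, $r\ge a^2$ and $\rho\ge C_0a$, then
$$r^{1/2}|w(0)|^2+r^{-1/2}|w'(0)|^2\le C\big(a^{-1}\|\bar w'\|^2+r^{-1/2}\|G\|^2\big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
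For (1), integrate the equation against $\varphi=\theta(x)e^{-x\sqrt{r_-}}$, where $\theta=1$ on $[0,1/2]$ and $\theta=0$ near $1$. The function $\varphi''+r\varphi$ is bounded uniformly in $r\le1$.

For (2), let $L=ar^{-1/2}\le1$ and $e^2=r|w(0)|^2+|w'(0)|^2$. Let $w_0$ solve the homogeneous equation with the Cauchy data of $w$. Duhamel's formula gives $r^{1/2}|w-w_0|+|w'-w_0'|\le2\|G\|$. Since $a\ge1$, we have $\|w_0'\|_{(0,L)}\ge cL^{1/2}e$. The equation gives $\|w''\|_{(0,L)}\le Cr^{1/2}L^{1/2}(e+\|G\|)+\|G\|$. By \eqref{interp},
$$cL^{1/2}e\le C\|\bar w'\|+C\frac a\rho L^{1/2}e+CL^{1/2}\|G\| .$$
The middle term is absorbed when $C_0$ is large.
\end{proof}

\begin{lemma}\label{block}
Let $\sR$ be a self-adjoint operator with an orthonormal basis of eigenvectors. Let $\sK\ge0$ satisfy $\|\sK\|+\|[\sR,\sK]\|\le C_1B$, with $B\ge1$, and let $\rho\ge C_0B^6$. Let $w\in H^2(\R_+;D(\sR))$ satisfy
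$$w''+(\sR+x\sK)w=G\quad\text{on }(0,1).$$
Put $g=w(0)$, $f=w'(0)$, and let $N\ge\|\bar w'\|+\|G\|+|g|+|\sR_-^{1/2}g|$. Then, with $C$ depending only on $C_1$,
\begin{align}
&|\la\sR\ra^{1/4}g|+|\la\sR\ra^{-1/4}f|\le CN,\label{b1}\\
&|\la f,e\ra|\le CN\big(|e|+B^{-1/2}|\la\sR\ra^{1/4}e|\big)\quad\text{for all }e,\label{b2}\\
&\la\sK g,g\ra\le CB^{1/2}N^2.\label{b3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{interp}, $\|w\|\le CN$. Let $\psi=\psi_0(B^{-6}\sR)$, where $\psi_0\in C_0^\infty(-2,2)$ takes values in $[0,1]$ and equals $1$ on $[-1,1]$.

\emph{High frequencies.} We have $\|G-x\sK w\|\le CBN$. Apply Lemma \ref{scalar} to each eigencomponent of $w$, using (2) with $a=B$ if $r\ge B^6$ and (1) if $r\le-B^6$. Summation gives
\begin{equation}\label{high}
|\la\sR\ra^{1/4}(1-\psi)g|^2+|\la\sR\ra^{-1/4}(1-\psi)f|^2\le CB^{-1}N^2 .
\end{equation}

\emph{Low frequencies.} The function $z=\psi w$ solves
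$$z''+(\sR+x\sK)z=G_1:=\psi G+x[\sK,\psi]w ,$$
and $\|G_1\|\le CN$ by \eqref{lip}. Hence $\|z''\|\le CB^6N$, and \eqref{interp} gives $\|z'\|\le CN$. The Rellich function $E=|z'|^2+\la(\sR+x\sK)z,z\ra$ satisfies
$$E'=\la\sK z,z\ra+2\Re\la G_1,z'\ra,\qquad E=2|z'|^2-\tfrac12(|z|^2)''+\Re\la G_1,z\ra .$$
The second identity shows that the average of $E$ against a fixed smooth probability density supported in $(1/2,1)$ is at most $CN^2$. The first identity then gives $E(0)+\int_0^{1/2}\la\sK z,z\ra\le CN^2$. Since $|\sR_-^{1/2}g|\le N$, we obtain
\begin{equation}\label{low}
|\psi f|^2+\big||\sR|^{1/2}\psi g\big|^2+\int_0^{1/2}\la\sK z,z\ra\,dx\le CN^2 .
\end{equation}

Estimates \eqref{b1} and \eqref{b2} follow from \eqref{high} and \eqref{low}. On $(0,1/2)$ we have $\|\sK^{1/2}z\|\le CN$ and $\|\sK^{1/2}z'\|\le CB^{1/2}N$. The one-dimensional trace inequality gives $|\sK^{1/2}\psi g|^2\le CB^{1/2}N^2$. Finally $|\sK^{1/2}(1-\psi)g|\le CN$ by \eqref{high}. This proves \eqref{b3}.
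\end{proof}

\section{Proof of Theorems \ref{main} and \ref{classes}}\label{s5}

We first reduce Theorem \ref{main} to two estimates at fixed frequency. They are proved in Sections \ref{reduction}--\ref{endproof}.

\subsection{Relaxed observation and unique continuation}\label{relaxed}
For functions $v$ on the collar and $e$ on $Y$, put
$$\|v\|_*=\|v\|+h^{-1}\|\P v\|,\qquad
|e|_h=|(R_0)_+^{1/4}e|+h^{1/6}|(1-h^2\Delta_0)^{1/4}e| .$$
With $h=1/|\tau|$, the definitions give
\begin{equation}\label{planch}
\int_{|\tau|\ge1}\tau^2|\hat g(\tau)|_h^2\,d\tau\le C\big([g]^2+\|g\|_{5/6}^2\big).
\end{equation}
In the next two propositions we assume \eqref{global}, $x_0$ is small, and $0<h\le h_0$ with $h_0$ small.

\begin{proposition}\label{dirichlet}
If $v\in H^2(\R_+\times Y)$ vanishes for $x\ge x_0$ and $v(0)=0$, then
$$|\la hv'(0),e\ra|\le C\|v\|_*\,|e|_h\qquad\text{for all }e\in H^{1/2}(Y).$$
\end{proposition}

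\begin{proposition}\label{trace}
There is $\eta\in(0,x_0)$ with the following property. If $v\in H^2(\R_+\times Y)$ vanishes for $x\ge\eta$ and $g=v(0)$ satisfies $\Pi_hg=0$, then
$$h^{1-s_k}|g|+\big||R_0|^{1/4}g\big|\le Ch^{-1}\|\P v\| .$$
\end{proposition}

Lower order terms will be removed with the following lemma.

\begin{lemma}\label{UC}
Assume A2$\,'$. For $0<s\le1$ and $\eps>0$ there is $C$ such that every source satisfies $\|g\|_0\le\eps\|g\|_s+C\Obs(g)$.
\end{lemma}

\begin{proof}
Otherwise, compactness gives $g\ne0$ in $L^2$, supported in $\overline\Gamma_M$, whose solution satisfies $\d_nu=0$ on $(-\infty,M+T)\times O'$. Applying A2$'$ with $t_0=M$ shows that $\dist(\cdot,O')<T$ on $\overline O$. Mollifications of $u$ in time are smooth away from $\R\times\overline O$, by elliptic regularity. Apply (P3) to their time translates. It follows that $u=0$ where $t+\dist(\cdot,O')<M+T$. This set is a neighborhood of $\overline\Gamma_M$, so $g=0$, a contradiction.
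\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\chi\in C_0^\infty(\R\times[0,\eta)\times U)$ equal to $1$ near $\overline\Gamma_M$.

\emph{The upper bound.} Let $a=M+T+1$ and $\varphi\in C_0^\infty((0,a)\times\Omega)$. Let $w$ solve $Pw=\varphi$, with $w=0$ on $\d\L$ and for $t\ge a$. Put $v=\chi J^{1/2}w$ and $F=(\d_t^2-\d_x^2-\Delta_x)v$. The $L^2$ norms of $\d_tv$, $F$ and $\d_xv|_{x=0}$ are at most $C\|\varphi\|_{L^2}$. By Green's formula,
$$\Big|\int_\L\d_tu\,\overline\varphi\Big|=\Big|\int_\R\la\d_tg,\d_xv|_{x=0}\ra\,dt\Big| .$$
We apply Plancherel's formula on the right. The frequencies $|\tau|\le1/h_0$ contribute at most $C\|g\|_0\|\varphi\|_{L^2}$. For the others, $\P\hat v=-h^2\hat F$, and Proposition \ref{dirichlet} gives
$$|\tau|\,|\la\hat v'(0),\hat g\ra|\le C\big(|\tau|\,\|\hat v\|+\|\hat F\|\big)\,|\tau|\,|\hat g|_h .$$
By \eqref{planch} and duality, $\|\d_tu\|_{L^2((0,a)\times\Omega)}\le C([g]+\|g\|_{5/6})$.

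Now multiply \eqref{wave} by $\psi^2\overline u$, where $\psi$ is a cutoff that vanishes near $\overline\Gamma_M$ and for $t\ge a$. This gives the same bound for $\psi u$ in $H^1$. A second cutoff and the estimate of the normal derivative for the homogeneous Dirichlet problem give \eqref{upper}.

\emph{An extension.} Let $e\in H^{1/2}(Y)$. By Proposition \ref{dirichlet} and the Hahn--Banach theorem, there are $z,F_1\in L^2$ with $\|z\|+\|F_1\|\le C|e|_h$ such that
$$\la hw'(0),e\ra=\int\la w,F_1\ra\,dx-h^{-1}\int\la\P w,z\ra\,dx$$
for every $w$ as in that proposition. This means that $\P z=hF_1$ for $0<x<x_0$ and $z(0)=e$, in the sense of transposition. Multiply $z$ by a cutoff in $x$ and use interior elliptic estimates. We obtain a function $z$ that vanishes for $x\ge\eta$, with $z(0)=e$ and $\|z\|_*\le C|e|_h$.

\emph{The lower bound.} Let $v$ and $F$ be as in Lemma \ref{away}. For $|\tau|\ge1/h_0$, let $z$ be the extension of $e=\Pi_h\hat g(\tau)$. The function $\hat v-z$ has the smooth trace $(1-\Pi_h)\hat g$, and $\P(\hat v-z)\in L^2$. So it belongs to $H^2$, and Proposition \ref{trace} gives
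$$h^{1-s_k}|(1-\Pi_h)\hat g|+|(R_0)_+^{1/4}\hat g|\le C\big(h\|\hat F\|+|\Pi_h\hat g|_h\big).$$
Multiply by $|\tau|$, square and integrate. For $|\tau|\le1/h_0$, the part $(1-\Pi_h)\hat g$ has bounded frequency. Since $[\Pi g]=0$ and $s_k\le5/6$, Lemma \ref{away} and \eqref{planch} yield the relaxed estimate
$$\|g\|_{s_k}+[g]\le C\big(\Obs(g)+\|\Pi g\|_{5/6}+\|g\|_0\big).$$
Lemma \ref{UC} removes the last term.
\end{proof}

\subsection{Reduction to bounded operators}\label{reduction}
Take $\phi\in C_0^\infty(-2,2)$ and $\tilde\phi\in C_0^\infty(-4,4)$ with values in $[0,1]$, equal to $1$ on $[-1,1]$ and on $[-3,3]$ respectively. Define
$$\tilde R(x)=R_0+\tilde\phi(R_0)\big(R(x)-R_0\big)\tilde\phi(R_0),\qquad R_1=\tilde R'(0),\qquad\tilde\P=h^2\d_x^2+\tilde R(x).$$
The operators $\tilde R(x)$ preserve the finite-dimensional range $\V$ of $\mathbf 1_{[-4,1]}(R_0)$. On $\V$ they are uniformly bounded, together with their derivatives in $x$. By \eqref{global} we have $R_1\ge0$, because $\la R'(0)e,e\ra=\int_Y\kappa(y,h\nabla e)\,d\sigma$ for real $e$.

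Split $v=v_1+v_2$ with $v_1=\phi(R_0)v$. Since $R(x)-R_0$ vanishes at $x=0$, the symbolic calculus gives
\begin{equation}\label{split}
\|\tilde\P v_1\|\le\|\P v\|+Ch\|xv\|,\qquad\|\P v_2\|\le Ch\|v\|_* .
\end{equation}
In both Propositions \ref{dirichlet} and \ref{trace} we have $v_2(0)=0$. On the range of $1-\phi(R_0)$, the form $-R(x)$ dominates a positive multiple of $1-h^2\Delta_0$ when $x_0$ is small. Pairing $\P v_2$ with $v_2$ therefore gives
\begin{equation}\label{ell}
\|v_2\|+\|h\nabla_{x,y}v_2\|\le Ch\|v\|_* .
\end{equation}

It remains to study functions $v\in H^2(\R_+;\V)$ that vanish for $x\ge x_0$. For these we write
\begin{equation}\label{notation}
\tilde\P v=hF,\qquad\N=\|v\|+\|F\|,\qquad g=v(0),\qquad f=hv'(0).
\end{equation}
The equation gives $\|h^2v''\|+\|hv'\|\le C\N$, and hence $|f|+|g|\le Ch^{-1/2}\N$. Apply Lemma \ref{virial} to $u(x)=h^{1/4}v(h^{1/2}x)$, with $W(x)=h^{-1}\tilde R(h^{1/2}x)$. We obtain
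\begin{equation}\label{vir}
D^2:=h\|\bar v'\|^2\le2|\la f,g\ra|+C_\rho\N^2 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{dirichlet}]
Use the notation \eqref{notation} for $v_1$, so that $g=0$ and $\N\le C\|v\|_*$. Fix $\rho\ge C_0$. Let $\delta=h^{1/3}$ and $w(x)=\delta^{1/2}v_1(hx/\delta)$. By \eqref{vir} and \eqref{interp}, $\|\bar w'\|+\|w\|_{(0,1)}\le C\N$. Since $h\delta^{-3}=1$, we also have $\|w''+\delta^{-2}R_0w\|_{(0,1)}\le C\N$. Lemma \ref{scalar}, with $a=1$, gives
$$\big|\big(h^{2/3}+(R_0)_+\big)^{-1/4}f\big|\le C\N .$$
This is the required bound for $v_1$.

For $v_2$, extend $e$ to the collar with semiclassical $H^1$ norm at most $Ch^{1/2}|(1-h^2\Delta_0)^{1/4}e|$. Green's formula, \eqref{split} and \eqref{ell} then give $|\la hv_2'(0),e\ra|\le Ch^{1/2}\|v\|_*|(1-h^2\Delta_0)^{1/4}e|$.
\end{proof}

\subsection{The trace estimate}
The next proposition is the main step. Its proof shows that the boundary term in \eqref{vir} can be absorbed when $g$ is not evanescent.

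\begin{proposition}\label{core}
With the notation \eqref{notation}, assume that $\Pi_hg=0$. Then, for small $h$,
\begin{equation}\label{core1}
h^{1-s_k}|g|+\big||R_0|^{1/4}g\big|\le C\N .
\end{equation}
Moreover, for every real $b\in C_0^\infty(T^*Y)$ independent of $h$,
\begin{equation}\label{core2}
|\la f,\Op(b)g\ra|\le C\big(\sup|b|+o(1)\big)\N^2,
\end{equation}
where $C$ does not depend on $b$.
\end{proposition}

\begin{proof}
We choose a small $\eps$, then a large $B$, then an integer $\rho\ge C_0B^6$, and finally we take $h$ small. Until Step 6, the constants $C,c$ are independent of these parameters. The terms $o(1)$ and $O(h^\infty)$ may depend on $\eps,B,\rho$, but they are uniform in $v$ and in the index $\ell$ below.

We now write $\kappa$ for the principal symbol of $R_1$. It is nonnegative, compactly supported, and unchanged near $\{r_0=0\}$. Let $d=k-2$. By \eqref{global}, there are $c_0,c_1>0$ such that $\sum_{j\le d}(H^j\kappa)^2\ge c_1$ on $\{|r_0|\le c_0\}$.

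\smallskip
\emph{Step 1: a partition of unity.} Let $\ell_*$ be the smallest number of the form $2^j$, $j\in\mathbb Z$, such that $c_1\ell_*^{2d+3}\ge B^2h$. For dyadic $\ell\le\ell_*$, put
$$\kappa_\ell=B^{-1}h^{-1/2}\ell^{3/2}\kappa,\qquad m_\ell=\sum_{j=0}^d\big((\ell H)^j\kappa_\ell\big)^2 .$$
Then
\begin{equation}\label{m}
8m_\ell\le m_{2\ell}\le2^{2d+3}m_\ell,\qquad m_{\ell_*}\ge1\ \text{ on }\{|r_0|\le c_0\},\qquad(\ell H)^{d+1}\kappa_\ell=O(\ell_*).
\end{equation}
Let $\theta$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set $\theta_\ell=\theta(m_\ell)$ for $\ell\le\ell_*$ and $\theta_\ell=0$ for $\ell>\ell_*$. Define
$$\chi_\ell=\theta_\ell-\theta_{2\ell},\qquad\tilde\chi_\ell=\chi_{\ell/2}+\chi_\ell+\chi_{2\ell}.$$
The following properties come from \eqref{m}.
\begin{enumerate}
\item[(a)] $\sum_\ell\chi_\ell=1$, with $O(|\log h|)$ nonzero terms. The supports of $\chi_\ell$ and $\chi_{\ell'}$ are disjoint if $\ell'\ge4\ell$. Those of $\tilde\chi_\ell$ and $\tilde\chi_{\ell'}$ are disjoint if $\ell'\ge16\ell$.
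\item[(b)] $m_\ell\le C$ on $\supp\tilde\chi_\ell$, and $m_\ell\ge c$ on $\supp\chi_\ell\cap\{|r_0|\le c_0\}$.
\item[(c)] $\tilde\chi_\ell=1$ near $e^{s\ell H}(\supp\chi_\ell)$ for $|s|\le c$.
\item[(d)] The symbols $\chi_\ell$, $\ell H\chi_\ell$, $\tilde\chi_\ell\kappa_\ell$ and $\tilde\chi_\ell\,\ell H\kappa_\ell$ are bounded by $C$. They belong uniformly to $S_\alpha$, with $\alpha=d/(2d+3)<1/2$.
\end{enumerate}
For (c) and (d), note that $\ell H$ shifts the index $j$ in $(\ell H)^j\kappa_\ell$. Note also that each of these functions is a fixed smooth function multiplied by a constant of size $O_B(h^{-\alpha})$.

Put $X_\ell=\Op(\chi_\ell)$ and $\tilde X_\ell=\Op(\tilde\chi_\ell)$. Then $\sum X_\ell=I$, and $X_\ell\tilde X_\ell$ and $\tilde X_\ell X_\ell$ equal $X_\ell+O(h^\infty)$. By (a), $\sum|X_\ell e|^2\le C|e|^2$. Define
$$\delta_\ell=(h/\ell)^{1/2},\qquad\sR_\ell=\delta_\ell^{-2}R_0,\qquad\sK_\ell=h\delta_\ell^{-3}\tilde X_\ell R_1\tilde X_\ell\ge0 .$$
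By (d) and Section \ref{pdo}, with an error $O(h^{1-\alpha})$ in products with $R_1$,
\begin{equation}\label{K}
\|[\sR_\ell,X_\ell]\|+\|[\sR_\ell,\tilde X_\ell]\|\le C,\qquad
\sK_\ell=B\Op(\tilde\chi_\ell^2\kappa_\ell)+o(1).
\end{equation}
The same calculus shows that $h\delta_\ell^{-3}R_1\tilde X_\ell$ and $h\delta_\ell^{-3}[\sR_\ell,R_1]\tilde X_\ell$ have norm at most $CB$. By Leibniz' rule, $\|\sK_\ell\|+\|[\sR_\ell,\sK_\ell]\|\le CB$.

\smallskip
\emph{Step 2: rescaling.} Let
$$w_\ell(x)=\delta_\ell^{1/2}X_\ell v(hx/\delta_\ell),\qquad g_\ell=\delta_\ell^{1/2}X_\ell g,\qquad f_\ell=\delta_\ell^{-1/2}X_\ell f,\qquad\Sigma^2=\sum_\ell|g_\ell|^2 .$$
Thus $g_\ell$ and $f_\ell$ are the Cauchy data of $w_\ell$, and $\sum\|\bar w_\ell'\|_{L^2(\R_+)}^2\le CD^2$.

For $x\le h/\delta_\ell\le h^{1/2}$ we have
$$\tilde R(x)=R_0+xR_1+O(h),\qquad x\big(\tilde X_\ell R_1\tilde X_\ell X_\ell-X_\ell R_1\big)=O(h^{3/2-\alpha})=O(h).$$
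In that range, therefore,
$$\big(h^2\d_x^2+R_0+x\tilde X_\ell R_1\tilde X_\ell\big)X_\ell v=[R_0,X_\ell]\tilde X_\ell v+hF_\ell,\qquad\|F_\ell\|\le C\N .$$
After rescaling, $w_\ell''+(\sR_\ell+x\sK_\ell)w_\ell=G_\ell$ on $(0,1)$, where
$$\|G_\ell\|_{(0,1)}^2\le C\sum_{\ell/2\le\ell'\le2\ell}\|w_{\ell'}\|^2_{(0,2)}+C\ell\N^2 .$$
By \eqref{interp}, $\sum\|G_\ell\|_{(0,1)}^2\le C(D^2+\Sigma^2+\N^2)$.

\smallskip
\emph{Step 3: the negative frequencies.} Let $\varphi\ge0$ be smooth, equal to $0$ on $[-1,\infty)$ and to $|r|^{1/2}$ for $r\le-2$. Since $\Pi_hg=0$ and $\ell_*h^{-\beta}\to0$, we have $\varphi(\sR_\ell)g=0$. Hence
$$\varphi(\sR_\ell)X_\ell g=\sum_{\ell'}[\varphi(\sR_\ell),X_\ell]\tilde X_{\ell'}X_{\ell'}g+O(h^\infty)|g| .$$
The commutator has norm at most $C$, by \eqref{lip} and \eqref{K}. If $\ell'\ge16\ell$, then by (a)
$$[\varphi(\sR_\ell),X_\ell]\tilde X_{\ell'}=-X_\ell[\varphi(\sR_\ell),\tilde X_{\ell'}]+O(h^\infty),$$
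and this has norm at most $C\ell/\ell'$. Thus
$$|\varphi(\sR_\ell)g_\ell|\le C\sum_{\ell'}\min(1,\ell/\ell')\,(\ell'/\ell)^{1/4}|g_{\ell'}|+O(h^\infty)\N .$$
Schur's test gives $\sum|(\sR_\ell)_-^{1/2}g_\ell|^2\le C(\Sigma^2+\N^2)$.

We can now apply Lemma \ref{block} to each $w_\ell$, with
$$N_\ell=\|\bar w_\ell'\|_{(0,1)}+\|G_\ell\|_{(0,1)}+|g_\ell|+|(\sR_\ell)_-^{1/2}g_\ell| .$$
We have shown that
\begin{equation}\label{N}
N^2:=\sum_\ell N_\ell^2\le C(D^2+\Sigma^2+\N^2).
\end{equation}

\smallskip
\emph{Step 4: the boundary term.} By (a), $\la f,g\ra$ is the sum of the terms $\la X_\ell f,X_{\ell'}g\ra$ with $\ell/2\le\ell'\le2\ell$, up to $O(h^\infty)\N^2$. Estimates \eqref{b1} and \eqref{b2}, inserted in \eqref{vir}, give
\begin{equation}\label{D}
D^2\le CN\big(\Sigma+B^{-1/2}N\big)+C_\rho\N^2 .
\end{equation}

\smallskip
\emph{Step 5: an uncertainty principle.} Let $z\in\supp\chi_\ell\cap\{|r_0|\le c_0\}$. By (b) and \eqref{m}, for $|s|\le1$ the function $s\mapsto\kappa_\ell(e^{s\ell H}z)$ is within $o(1)$ of a polynomial of degree at most $d$ whose largest coefficient has modulus at least $c$. By Lagrange interpolation, it is at least $c\eps^d$ at one of the points $s=j\eps$, $0\le j\le d$. Define
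$$q=\frac{\tilde\chi_\ell^2\kappa_\ell}{\tilde\chi_\ell^2\kappa_\ell+\eps^d}\in S_\alpha .$$
Fix $\vartheta\in C_0^\infty(-c_0,c_0)$ with $0\le\vartheta\le1$ and $\vartheta=1$ near $0$, and take $c_0$ as above. We may also suppose that $1-\vartheta=1$ for $|r_0|\ge c_0$. By (c),
$$\sum_{j=0}^dq\circ e^{j\eps\ell H}+1-\vartheta(r_0)\ge c\qquad\text{on }\supp\chi_\ell .$$
Multiply this inequality by $\chi_\ell^2$, quantize it, and test it on $\delta_\ell^{1/2}\tilde X_\ell g$. With \eqref{egorov} and $U_j=e^{-ij\eps\sR_\ell}$, we get
$$c|g_\ell|^2\le\sum_{j=0}^d\la\Op(q)U_jg_\ell,U_jg_\ell\ra+\la(1-\vartheta(R_0))g_\ell,g_\ell\ra+o(1)\sum_{\ell/2\le\ell'\le2\ell}N_{\ell'}^2+O(h^\infty)\N^2 .$$
By \eqref{b1}, the term containing $\vartheta$ is $o(1)N_\ell^2$, and $|U_jg_\ell-g_\ell|\le C\eps^{1/4}N_\ell$. Next, $0\le q\le1$ and $q\le\eps^{-d}\tilde\chi_\ell^2\kappa_\ell$. By \eqref{K} and \eqref{b3},
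$$\la\Op(q)g_\ell,g_\ell\ra\le\big(C\eps^{-d}B^{-1/2}+o(1)\big)N_\ell^2 .$$
Summing over $\ell$, we obtain
\begin{equation}\label{Sigma}
\Sigma^2\le C\big(\eps^{1/4}+\eps^{-d}B^{-1/2}+o(1)\big)N^2+\N^2 .
\end{equation}

\smallskip
\emph{Step 6: conclusion.} Choose $\eps$ small and then $B$ large. Estimates \eqref{N}, \eqref{D} and \eqref{Sigma} give $N\le C\N$. From now on the parameters are fixed. First,
$$|g|\le\sum_\ell\delta_\ell^{-1/2}|g_\ell|\le C(\ell_*/h)^{1/4}N\le Ch^{s_k-1}\N ,$$
because $\ell_*$ is of order $h^{1/(2k-1)}$.

Next, expand $\la|R_0|^{1/2}g,g\ra$ as a sum over $\ell\le\ell'$ and the symmetric terms. Those with $\ell'<16\ell$ are at most $CN_\ell N_{\ell'}$, by \eqref{b1}. If $\ell'\ge16\ell$, write $|R_0|^{1/2}=\delta_{\ell'}(\la\sR_{\ell'}\ra^{1/2}+O(1))$. Then (a), \eqref{lip} and \eqref{K} give $\|\tilde X_{\ell'}|R_0|^{1/2}\tilde X_\ell\|\le C\delta_{\ell'}$. The corresponding term is at most $C(\ell/\ell')^{1/4}N_\ell N_{\ell'}+O(h^\infty)\N^2$. Schur's test completes the proof of \eqref{core1}.

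Finally, $\|[\sR_\ell,\Op(b)]\|=O(\ell_*)$. By \eqref{lip},
$$\|\la\sR_\ell\ra^{1/4}\Op(b)\la\sR_\ell\ra^{-1/4}\|\le\sup|b|+o(1).$$
Expanding $\la f,\Op(b)g\ra$ as in Step 4 and using \eqref{b1}, we obtain \eqref{core2}.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}\label{endproof}

\begin{proof}[Proof of Proposition \ref{trace}]
Consider first a function $v$ as in Proposition \ref{core} that vanishes for $x\ge\eta$. We show that $\|v\|\le C\|F\|$ if $\eta$ and $h$ are small.

Let $E=|hv'|^2+\la\tilde R(x)v,v\ra$. Then
$$E'=\la\tilde R'v,v\ra+2\Re\la F,hv'\ra,\qquad
\int_0^\eta E\,dx=2\|hv'\|^2+h\Re\la f,g\ra+h\Re\int\la F,v\ra\,dx .$$
By \eqref{core1}, $h|f||g|=o(1)\N^2$ and $E(0)\ge-3h^{1-\beta}|g|^2\ge-o(1)\N^2$. The first identity gives $|E|\le C\N^2$, and after integration it gives
$$\int\la R_1v,v\ra\,dx\le(C\eta+o(1))\N^2+C\|F\|\N .$$
The second identity now gives $\|hv'\|^2\le(C\eta+o(1))\N^2$. Pairing the equation with $R_0v$ and integrating by parts, we get the same bound for $\|R_0v\|^2$. Therefore
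\begin{equation}\label{small}
\int\la(R_1+R_0^2)v,v\ra\,dx\le(C\eta+o(1))\N^2+C\|F\|\N .
\end{equation}

For $\eps,\mu>0$, define on $T^*Y$
$$I_s=\int_0^s\kappa\circ e^{s'H}\,ds',\qquad b_0=-\int_0^\eps e^{-\mu I_s}\,ds .$$
Then $|b_0|\le\eps$ and $Hb_0=1-e^{-\mu I_\eps}+\mu\kappa b_0$. On the compact set $\{|r_0|\le c_0\}$ we have $I_\eps>0$, since $\kappa\ge0$ vanishes to finite order along the flow. For large $\mu$, the symbol $b=\vartheta(r_0)b_0$ thus satisfies
$$Hb+\mu\eps\kappa+\tfrac12(1-\vartheta(r_0))\ge\tfrac12 .$$
Put $Q=\Op(b)$. For small $h$ and $x\le\eta$, G\aa rding's inequality gives, as quadratic forms,
$$\tfrac14\le\tfrac ih[\tilde R(x),Q]+C_\eps(R_1+R_0^2+\eta).$$
On the other hand, the imaginary part of $\int\la\tilde\P v,Qv\ra\,dx$ gives
$$\Big|\int\big\la\tfrac ih[\tilde R(x),Q]v,v\big\ra\,dx\Big|\le2\|F\|\,\|Qv\|+2|\la f,Qg\ra| .$$
With \eqref{core2} and \eqref{small}, we obtain
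$$\|v\|^2\le\big(C\eps+C_\eps\eta+o(1)\big)\N^2+C_\eps\|F\|\N .$$
Choosing $\eps$, then $\eta$, then $h_0$ small, we get $\|v\|\le C\|F\|$. The same constant works for every smaller $\eta$.

Now let $v$ be as in Proposition \ref{trace}. The function $v_1$ has the same trace $g$. By what precedes, \eqref{split} and \eqref{ell},
$$\|v\|\le\|v_1\|+\|v_2\|\le Ch^{-1}\|\P v\|+C(\eta+h)\|v\| .$$
After decreasing $\eta$ and $h_0$, we have $\|v\|_*\le Ch^{-1}\|\P v\|$. Estimate \eqref{core1} for $v_1$ concludes the proof.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Proof of Theorem \ref{classes} and Corollary \ref{glancing}}

\begin{proof}[Proof of Theorem \ref{classes}]
Part (2) follows from \eqref{upper} and the inequality $\|g\|_{5/6}\le\eps\|g\|_1+C_\eps\|g\|_0$.

For (1) we use the original metric $G_x$. Given $0<\eps<1$, take $\phi\in C_0^\infty(0,2)$ equal to $1$ on $[\eps,1]$. Let $v\in H^1$ vanish for $x\ge\eta$, with $\P v\in L^2$, and let $z=\phi(R_0)v$. Then $\P z=hG$, with $\|G\|\le C_\eps(h^{-1}\|\P v\|+\eta\|v\|)$.

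If $\eta$ is small in terms of $\eps$, the function $E=|hz'|^2+\la R(x)z,z\ra$ dominates $c_\eps(|hz'|^2+|z|^2)$. Hence $|E'|\le C_\eps(E+|G|E^{1/2})$, and Gronwall's lemma gives $|z(0)|\le C_\eps\|G\|$. Decreasing $\eta$, we get
$$|(R_0)_+^{1/4}v(0)|\le\eps^{1/4}\big(|v(0)|+\|v\|\big)+C_\eps h^{-1}\|\P v\| .$$
Apply this for $|\tau|\ge1$ to the Fourier transform of the function $v$ of Lemma \ref{away}, with $\chi=\chi_0(t)\chi_1(x/\eta)$. Since $\|\d_tv\|_{L^2}\le C\|g\|_1$ uniformly in $\eta$, we obtain
$$[g]\le C\eps^{1/4}\|g\|_1+C_\eps\big(\Obs(g)+\|g\|_0\big).$$
For small $\eps$, condition \eqref{hyp} gives $\|g\|_1\le C(\Obs(g)+\|g\|_0)$ on $X$. Lemma \ref{UC} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{glancing}]
Here A1$'$ follows from A2$'$. For $\lambda_j>0$ we have
$$\hat g_j(\tau)=a_j\hat\chi(\tau-\lambda_j)+b_j\hat\chi(\tau+\lambda_j),$$
and $\int|\hat g_j|^2d\tau$ is comparable to $|a_j|^2+|b_j|^2$, uniformly in $j$. The rapid decay of $\hat\chi$ gives $\|\Pi g\|_{5/6}\le C\|g\|_0$ and $[g]\le C\|g\|_{3/4}$. Now apply Theorem \ref{main} and Lemma \ref{UC}.
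\end{proof}

\section{Proof of Theorems \ref{optimal} and \ref{necessary}}\label{s6}

\begin{proof}[Proof of Theorem \ref{optimal}]
Let $z_0\in\{r_0=0\}$ be a point of order $k$ above $O$. Let $\Lambda=(-\Delta_0)^{1/2}$, and let $\varphi_h$ be a normalized coherent state at $z_0$. Changing it by $O(h^\infty)$, we may assume that it is spectrally supported in $1/2\le h\Lambda\le2$. Fix $t_0\in(0,M)$, $0\ne a\in C_0^\infty(-1,1)$ and $0<\eps<\min(s-s_k,1/2)$. Put
$$\ell=h^{1/(2k-1)},\qquad\omega=h^{-\eps}/\ell,\qquad
g^0=\ell^{-1/2}a\Big(\frac{t-t_0}\ell\Big)e^{i(t-t_0)(\Lambda+\omega)}\varphi_h .$$
Let $g=\zeta g^0$, where $\zeta\in C_0^\infty(O)$ equals $1$ near the base point of $z_0$. By Egorov's theorem, $g-g^0=O(h^\infty)$ in every Sobolev space.

The modulus of $\hat g_j^0(\tau)$ is $\ell^{1/2}|\hat a(\ell(\tau-\lambda_j-\omega))|\,|\la\varphi_h,e_j\ra|$. Since $\ell\omega=h^{-\eps}$, it follows that
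$$\|g\|_s\ge ch^{-s},\qquad\|\Pi g\|_N=O(h^\infty),\qquad\|(\d_t^2-\Delta_0)g\|_0\le C\omega/h .$$
The operator $h^2\d_x\Delta_x|_{x=0}$ has principal symbol $\kappa$. Along the geodesic of $Y$ through $z_0$ we have $\kappa=O(\ell^{k-2})$ for times $O(\ell)$. The coherent state has width $h^{1/2}\le\ell^{k-2}$. Egorov's theorem therefore gives
$$\|(\Delta_x-\Delta_0)g\|_0\le Ch^{-2}(x\ell^{k-2}+x^2).$$

Let $L=(h\ell)^{1/2}$ and $\tilde u=J^{-1/2}\theta(x/L)g$, where $\theta\in C_0^\infty(-1,1)$ equals $1$ near $0$. The choice of $\ell$ gives $h^{-2}L\ell^{k-2}=L^{-2}$. Also $\omega/h=h^{-\eps}L^{-2}$ and $h^{-2}L^2\le L^{-2}$. By \eqref{conj}, $\|P\tilde u\|_{L^2}\le Ch^{-\eps}L^{-3/2}$. As $\tilde u$ is supported in a time interval of length $2\ell$,
$$\|P\tilde u\|_{L^1_tL^2}\le Ch^{-\eps}\ell^{1/2}L^{-3/2}=Ch^{-s_k-\eps}.$$
The function $u-\tilde u$ solves a homogeneous Dirichlet problem with right-hand side $-P\tilde u$, and $\tilde u$ vanishes near $\Gamma'$. Hence $\Obs(g)\le Ch^{-s_k-\eps}=o(\|g\|_s)$. It remains to normalize $g$ and let $h\to0$.
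\end{proof}

\begin{proof}[Proof of Theorem \ref{necessary}]
Consider the free bicharacteristic that coincides with $\gamma$ just after $t_0$. Let $w_0$ be a finite energy solution of $Pw_0=0$, defined in a neighborhood in $\R^{1+n}$ of the base point of $\gamma(t_0)$, whose wave front set is the cone generated by this bicharacteristic. The bicharacteristic crosses $\d\L$ transversally. So $w_0$ is smooth in $\overline\L\cap\{t<t_0\}$, and the wave front set of its trace on $\d\L$ lies in the cone generated by $\gamma(t_0)$. This trace is not smooth, since otherwise the singularity would be reflected backward in time.

At a time slightly larger than $t_0$, cut off the Cauchy data of $w_0$ around their singular point, which is interior. They generate a solution $w_1$ of the homogeneous Dirichlet problem. By (P1), it is singular only along $\gamma$. In case (2), use the Cauchy data of $w_1$ slightly before $t_1$ in the same way to generate a local free solution $w_2$. This solution is smooth in $\overline\L\cap\{t>t_1\}$.

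Cut off $w_0$ and $w_2$ in space, and glue the pieces with a partition of unity in time. We extend by zero before the first piece, and in case (2) after the last one. On the overlaps the pieces differ by smooth functions. The resulting function $w$ vanishes for $t\le0$ and satisfies $Pw\in C^\infty(\overline\L)$. Its trace $g$ is compactly supported in $\Gamma_M$, is not smooth, and has its wave front set in the hyperbolic region.

The solution $u$ of \eqref{wave} differs from $w$ by a smooth function. Hence $\d_nu$ is smooth near $[0,M+T]\times\overline{O'}$. Moreover $\Pi g$ belongs to every Sobolev space. Indeed $\Pi=\Pi\psi$ for a homogeneous multiplier $\psi(D_t,\Lambda)$, smoothed near the origin, which is a pseudo-differential operator whose symbol vanishes near the wave front set of $g$.

Mollifications of $\d_t^jg$ in time belong to $C_0^\infty(\Gamma_M)$, because $\tau\ne0$ on the wave front set of $g$. If the inequality of the theorem held, applying it to these mollifications would give $\d_t^jg\in H^{-N}$ for every $j$. Then $g$ would be smooth, a contradiction.
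\end{proof}

\end{document}
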